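# Usadel Theory and the Critical Temperature of Disordered Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a random orbital model in any dimension we derive the Usadel theory of dirty superconductors from the BCS functional, and we prove that the critical temperature obeys the digamma formula of Abrikosov, Gor'kov, de Gennes and Maki. The proof rests on the two-point Dyson equation for the resolvents of the Hamiltonian and of its complex conjugate, whose solution turns out to bound the full nonlinear free energy.

## 1 Introduction

In the theory of Bardeen, Cooper and Schrieffer (BCS), a superconductor is described by a gap function that minimizes a free energy built from the one-particle Hamiltonian. This problem is posed on the atomic scale, while the gap varies over the much longer coherence length. One therefore looks for a macroscopic theory. For clean materials the mathematics is well developed. The BCS functional was analyzed in [16], Ginzburg–Landau theory was derived from it in [12], and the shift of the critical temperature in weak fields was found in [13, 11, 8]. These derivations concern temperatures asymptotically close to the zero-field critical temperature.

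Alloys and thin films are typically *dirty*: their mean free path is far below the coherence length. Their standard description at any temperature $\tau$ is due to Usadel [22]. It involves a gap $u$ and, for each Matsubara frequency $\omega=\pi\tau(2k+1)$, $k\ge0$, a field $(f_\omega,g_\omega)\in\mathbb C\times\mathbb R$ with $|f_\omega|^2+g_\omega^2=1$. These satisfy
$$
\frac D2\Big(g_\omega(\nabla-2\mathrm iA)^2f_\omega-f_\omega\nabla^2g_\omega\Big)=\omega f_\omega-ug_\omega+\gamma f_\omega g_\omega,\qquad u\log\frac{\tau_0}{\tau}=2\pi\tau\sum_\omega\Big(\frac u\omega-f_\omega\Big).\tag{1.1}
$$
Here $D$ is the diffusion constant, $A$ the magnetic vector potential, $\gamma$ a pair-breaking rate, and $\tau_0$ the critical temperature for $A=0$, $\gamma=0$. Linearizing (1.1) predicts the critical temperature $\tau_c$:
$$
\log\frac{\tau_0}{\tau_c}=\psi\Big(\frac12+\frac{\lambda_1}{4\pi\tau_c}\Big)-\psi\Big(\frac12\Big),\tag{1.2}
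$$
where $\psi$ is the digamma function and $\lambda_1$ is the lowest Neumann eigenvalue of $D(-\mathrm i\nabla-2A)^2+2\gamma$. This formula contains Anderson's theorem on non-magnetic disorder [4], the Abrikosov–Gor'kov law [1], and the upper critical field of dirty superconductors [7, 20, 17].

The known derivations are formal. They use impurity diagrams [22], saddle points of a nonlinear sigma model [3], or circuit theory [21]. We are not aware of a rigorous derivation of (1.1) or (1.2) from a random Hamiltonian. There are two obstacles. The gap function has as many components as the Hamiltonian has rows, and it depends on the disorder through the minimization. Moreover, in a magnetic field no general principle guarantees that a linearly stable normal state is the global minimizer.

In this work we derive Usadel's theory, in its variational form, and the formula (1.2) for Wegner's orbital model [23]. The results hold in every dimension, at every temperature on the scale of the critical one, and for fields strong enough to destroy superconductivity. We also obtain the Usadel energy from a many-body Hamiltonian, without assuming the BCS approximation.

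Our starting point is an idea of Krüger and Nemish [19]. They describe the product of two resolvents of a block correlated random matrix by a two-point Dyson equation. For spectral parameters in opposite half-planes its linear operator has one small eigenvalue, and this eigenvalue produces the universal variance in their central limit theorem. Two-resolvent laws also underlie recent work on correlated matrices [10], on polynomials in Wigner matrices [14], and on quantum diffusion [24].

We apply the two-point equation to $H$ and $\overline H$ at the points $\pm\mathrm i\eta$. The small eigenvalue, summed over Matsubara frequencies, becomes Cooper's logarithm. In an extended sample it is joined by a family of diffusion modes, which give the digamma function. The new observation is that the two-point equation also controls the nonlinear problem: its solution bounds the limiting free energy for every gap function (Lemma 3.2). This comes from a variational formula for the Dyson equation, which after completing a square is a lattice Usadel functional. A related variational principle for vector Dyson equations appears in [2].

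We work with Gaussian disorder at half filling and with a prescribed magnetic field. The number of orbitals per site must exceed a power of the coherence length. We do not claim that this power is optimal, and we do not treat a fixed number of orbitals.

## 2 Model and results

**The model.** Let $d\in\mathbb N$ and $\Omega=(0,1)^d$. Fix $0<D\le 1/(4d)$, $\gamma\ge0$, $\tau>0$, $A\in C^1(\overline\Omega;\mathbb R^d)$, and a Riemann integrable function $\tau_0$ on $\Omega$ that is bounded between two positive constants. All constants may depend on these data.

For $h^{-1}\in\mathbb N$, divide $\Omega$ into $n=h^{-d}$ cubes of side $h$, and let $\Lambda$ be the set of their centers, called *sites*. Functions on $\Lambda$ are identified with step functions on $\Omega$. For neighbors $x\sim y$ put $A_{xy}=\int_x^yA\cdot dl$ and $r=1-h^2\gamma/(dD)$, and define
$$
S_{xy}=\frac D2,\qquad \widetilde S_{xy}=\frac D2\,r\,e^{-2\mathrm iA_{xy}},\qquad S_{xx}=\widetilde S_{xx}=1-\sum_{y\sim x}S_{xy}.
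$$
All other entries vanish.

Each site carries $N$ orbitals, and $i\in x$ means that orbital $i$ belongs to $x$. Let $H$ be the $nN\times nN$ Hermitian centered Gaussian matrix, with independent entries up to symmetry, such that
$$
\mathbb E|H_{ij}|^2=\mathbf S_{ij}:=\frac{S_{xy}}N,\qquad \mathbb E H_{ij}^2=\widetilde{\mathbf S}_{ij}:=\frac{\widetilde S_{xy}}N\qquad(i\in x,\ j\in y).
$$
For $A=0$, $\gamma=0$ this is the real orbital model. The field enters through Peierls phases, and $\gamma$ measures a weak random part of the hopping that breaks time reversal symmetry.

A *gap function* is a vector $\Delta\in\mathbb C^{nN}$, also viewed as a diagonal matrix. For an on-site attraction $U_i>0$, the BCS free energy relative to the normal state is
$$
\mathcal F(\Delta)=\sum_i\frac{|\Delta_i|^2}{U_i}-T\operatorname{Tr}\Big(\log\cosh\frac{\mathcal H_\Delta}{2T}-\log\cosh\frac{\mathcal H_0}{2T}\Big),\qquad \mathcal H_\Delta=\begin{pmatrix}H&\Delta\\ \overline\Delta&-\overline H\end{pmatrix}.\tag{2.1}
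$$
The bar denotes entrywise conjugation. With $\rho_{\rm sc}$ the semicircle density, we choose
$$
T=h^2\tau,\qquad \frac1{U_i}=\frac1{U_x}=\chi\big(h^2\tau_0(x)\big)\quad(i\in x),\qquad \chi(T):=\int\frac{\tanh(E/2T)}{2E}\,\rho_{\rm sc}(E)\,dE.
$$
Thus $h^2\tau_0(x)$ is the textbook BCS critical temperature of the material at $x$. The coherence length is of order $1/h$ lattice spacings and the mean free path is of order one spacing, which is the dirty limit.

**The Usadel functional.** Let $\mathbb W=\pi\tau\{1,3,5,\dots\}$. We regard $\mathbb C\times\mathbb R$ as Euclidean $\mathbb R^3$. For $q=(f,g)\in H^1(\Omega;\mathbb C\times\mathbb R)$ let
$$
\mathfrak a(q)=\int_\Omega\frac D2\big(|(\nabla-2\mathrm iA)f|^2+|\nabla g|^2\big)+\gamma|f|^2.
$$
For $u\in L^2(\Omega;\mathbb C)$ and $\omega\in\mathbb W$ set $B=(u,\omega)$, $V=\log(\tau/\tau_0)$, and
$$
e_\omega(u)=\min_{q\in H^1,\ |q|=1}\Big\{\mathfrak a(q)+\frac1\omega\|B-\omega q\|_{L^2}^2\Big\},\qquad \mathcal E(u)=\int_\Omega V|u|^2+2\pi\tau\sum_{\omega\in\mathbb W}e_\omega(u).\tag{2.2}
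$$
The Euler–Lagrange equation for $q$ is the first equation in (1.1), and formal variation in $u$ gives the second. We work with the functional throughout.

Let $\mathsf L=D(-\mathrm i\nabla-2A)^2+2\gamma$ be the Neumann operator with quadratic form $2\mathfrak a(f,0)$, and put
$$
\mathsf K=V+\psi\Big(\frac12+\frac{\mathsf L}{4\pi\tau}\Big)-\psi\Big(\frac12\Big)=V+2\pi\tau\sum_{\omega\in\mathbb W}\Big(\frac1\omega-\frac1{\omega+\mathsf L/2}\Big),\qquad\kappa(\tau)=\inf\operatorname{spec}\mathsf K.
$$

**Preliminary results about the matrix Dyson equation.** Let $X=X_0+W$ with $W=\sum_k\xi_kX_k$, where $X_0,X_k$ are deterministic Hermitian matrices and the $\xi_k$ are independent standard real Gaussians. For $\eta>0$ the equation
$$
M^{-1}=X_0-\mathrm i\eta-\mathbb E[WMW]\tag{2.3}
$$
has a unique solution with $\operatorname{Im}M>0$ [18, Theorem 2.1]. This solution is the matrix-valued Stieltjes transform of the free semicircular model of $X$ [15], so it is smooth in $\eta$. By [5, Theorem 2.8],
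$$
\big\|\mathbb E(X-\mathrm i\eta)^{-1}-M\big\|\le C\,\|\mathbb EW^2\|\,\|\operatorname{Cov}(W)\|\,\eta^{-5},\tag{2.4}
$$
where $\operatorname{Cov}(W)$ is the covariance matrix of the entries and $C$ is universal.

For $X=\mathcal H_\Delta$ we have $\mathbb EW^2=1$, and the $X_k$ can be chosen orthogonal with $\|X_k\|_{\rm HS}^2\le4/N$. So the right side of (2.4) is at most $CN^{-1}\eta^{-5}$. Also, $\xi\mapsto W$ is $2N^{-1/2}$-Lipschitz into the Hilbert–Schmidt norm.

We now state the results. Write $\langle\Delta\rangle_x=N^{-1}\sum_{i\in x}\Delta_i$ for the site average. Let $\mathcal G=(\mathcal H_\Delta-\mathrm i\eta)^{-1}$, with $2\times2$ blocks $\mathcal G_{ij}$. The local Matsubara Green function is
$$
q_{h,\omega}(x)=\frac1N\sum_{i\in x}\big(\mathcal G^{12}_{ii},\ \operatorname{Im}\mathcal G^{11}_{ii}\big),\qquad \eta=h^2\omega.
$$

**Theorem 2.1 (Usadel theory).** *Let $h\to0$ and $Nh^{10}\to\infty$. Then $\mathcal E$ has a minimizer, and the following hold in probability.*

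1. *$\dfrac{\pi}{nNh^4}\min\mathcal F\to\min\mathcal E$.*
2. *Uniformly over minimizers $\Delta$ of $\mathcal F$, we have $(nNh^4)^{-1}\sum_x\sum_{i\in x}|\Delta_i-\langle\Delta\rangle_x|^2\to0$.*
3. *Let $\mathbb W_0\subset\mathbb W$ be finite. Consider the set of all $(u,(q_\omega)_{\omega\in\mathbb W_0})$ such that $u$ minimizes $\mathcal E$ and $q_\omega$ attains $e_\omega(u)$. Uniformly over minimizers $\Delta$ of $\mathcal F$, the $L^2$-distance from $(h^{-2}\langle\Delta\rangle,(q_{h,\omega})_{\omega\in\mathbb W_0})$ to this set tends to zero.*

**Theorem 2.2 (Critical temperature).** *There is $C_d$, depending only on $d$, such that for $h\to0$ and $N\ge h^{-C_d}$ the following hold with probability tending to one.*

1. *If $\kappa(\tau)<0$, every minimizer of $\mathcal F$ satisfies $\|\langle\Delta\rangle\|_{L^2}\ge ch^2$ for a constant $c>0$.*
2. *If $\kappa(\tau)>0$, then $\Delta=0$ is the only minimizer of $\mathcal F$.*

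For the last result, let $c_{i\sigma}$, $\sigma\in\{\uparrow,\downarrow\}$, be fermionic annihilation operators, and define
$$
\mathbb H_0=\sum_{i,j,\sigma}H_{ij}c^*_{i\sigma}c_{j\sigma},\qquad P_x=\sum_{i\in x}c_{i\downarrow}c_{i\uparrow},\qquad\mathbb H=\mathbb H_0-\sum_x\frac{U_x}NP_x^*P_x.
$$
Here the attraction is of mean-field type within each site. Let $F(\mathbb H)=-T\log\operatorname{Tr}e^{-\mathbb H/T}$, with the trace over Fock space.

**Theorem 2.3 (Many-body free energy).** *If $h\to0$ and $Nh^{10}\to\infty$, then $\frac{\pi}{nNh^4}\big(F(\mathbb H)-F(\mathbb H_0)\big)\to\min\mathcal E$ in probability.*

**Remark 2.4 (Classical formulas).** Since $s\psi'(\frac12+s)<1$ for $s\ge0$, the function $\kappa$ is strictly increasing. So Theorem 2.2 identifies a single critical temperature $\tau_c\ge0$. For constant $\tau_0$ it is given by (1.2), and it is positive exactly when $\lambda_1<\pi e^{-\gamma_E}\tau_0$, with $\gamma_E$ Euler's constant. The case $A=0$, $\gamma=0$ is Anderson's theorem, $\tau_c=\tau_0$. The case $A=0$ is the Abrikosov–Gor'kov law. Non-constant $\tau_0$ describes the proximity effect between different materials.

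**Structure of the proof.** Section 3 proves Theorem 2.1. We solve the Dyson equation by a variational formula, replace $\mathcal F$ by a deterministic functional uniformly in $\Delta$, and take the continuum limit. Section 4 proves the two-point Dyson equation in operator norm and deduces Theorem 2.2. Appendix A contains an approximation lemma for $\mathcal E$, and Appendix B proves Theorem 2.3.

## 3 Free energy and minimizers

### 3.1 Notation and preliminary reductions

Throughout, $h$ is small, $\eta=h^2\omega$, and sums over $\omega$ or $\eta$ run over $\omega\in\mathbb W$. The Euclidean norm of $\Delta$ is $\|\Delta\|$. Let $m=m(\eta)\in(0,1)$ solve
$$
m^2+\eta m=1,
$$
so that $\mathrm im$ is the Stieltjes transform of $\rho_{\rm sc}$ at $\mathrm i\eta$. Note that $m\le\min(1,\eta^{-1})$ and $T\sum_\eta\min(1,\eta^{-2})\le C$.

The product formula $\cosh(E/2T)=\prod_\eta(1+E^2/\eta^2)$ gives
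$$
\mathcal F(\Delta)=\sum_i\frac{|\Delta_i|^2}{U_i}-2T\sum_\eta\log\Big|\frac{\det(\mathcal H_\Delta-\mathrm i\eta)}{\det(\mathcal H_0-\mathrm i\eta)}\Big|,\qquad\chi(T)=2T\sum_\eta\frac m\eta.\tag{3.1}
$$
We have $\chi(T)=\pi^{-1}\log(1/T)+\text{const}+o(1)$ as $T\to0$. Hence $\max_xU_x\to0$, and $V_h(x):=\pi(U_x^{-1}-\chi(T))$ is uniformly bounded and tends to $V$ almost everywhere.

The trace in (2.1) grows at most linearly in $\Delta$, so minimizers exist. They satisfy the gap equation
$$
\Delta_i=\frac{U_i}2\Big(\tanh\frac{\mathcal H_\Delta}{2T}\Big)^{12}_{ii}=2TU_i\sum_\eta\mathcal G^{12}_{ii}.\tag{3.2}
$$
The second equality uses $\overline{\mathcal G^{21}_{ii}}=\mathcal G^{12}_{ii}$, which follows from $\sigma_2\overline{\mathcal H_\Delta}\sigma_2=-\mathcal H_\Delta$ for the Pauli matrix $\sigma_2$. We call $\Delta$ *admissible* if $\|\Delta\|_\infty\le1/10$. By (3.2), all minimizers are admissible.

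For $q=(f,g)$ set $\mathbf Rq=(\widetilde{\mathbf S}f,\mathbf Sg)$, and define $R=\widetilde S\oplus S$ on $\Lambda$ in the same way. Then $\mathbf Rq$ is constant on sites and equals $R\langle q\rangle$. Since $S_{xx}\ge3/4$,
$$
\tfrac12\le R\le1,\qquad0\le\mathbf R\le1,\qquad\max_i|(\mathbf Rq)_i|\le\max_i|q_i|.
$$

### 3.2 Variational formula for the Dyson equation

Put $b_i=(\Delta_i,\eta)$ and
$$
\mathcal L(q;\Delta)=\sum_i\log|b_i+(\mathbf Rq)_i|^2-\langle q,\mathbf Rq\rangle,\qquad\Phi_\eta(\Delta)=\sup_q\mathcal L(q;\Delta).
$$

**Lemma 3.1.** *Let $\Delta\in\mathbb C^{nN}$ and $\eta>0$.*

*(i) There is a unique $q^*=(f^*,g^*)$ with $g^*>0$ such that*
$$
q^*_i=\frac{y_i}{|y_i|^2},\qquad y=b+\mathbf Rq^*.\tag{3.3}
$$
*The solution of (2.3) for $\mathcal H_\Delta$ is block diagonal, with blocks $M_i=\begin{pmatrix}\mathrm ig_i^*&f_i^*\\ \overline{f_i^*}&\mathrm ig_i^*\end{pmatrix}$.*

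*(ii) $\Phi_\eta(\Delta)=\mathcal L(q^*;\Delta)$.*

*(iii) If $\Delta$ is admissible, then $|(z,\eta)+(\mathbf Rq^*)_i|\ge\max(\frac12,\eta)$ for all $i$ and all $|z|\le1/10$. In particular $|q_i^*|\le2$.*

*Proof.* (i) Let $c=\eta(\max_i|b_i|+\eta^{-1})^{-2}$. The right side of (3.3), as a function of $q$, maps the compact convex set $\{|q_i|\le\eta^{-1},\ g_i\ge c\text{ for all }i\}$ into itself. Brouwer's theorem gives a solution.

The blocks of $W$ are $W_{ij}=\operatorname{diag}(H_{ij},-\overline{H_{ij}})$. So if $M$ has the stated form with entries $(f,g)$, then $\mathbb E[WMW]$ has the same form with entries $(-\widetilde{\mathbf S}f,\mathbf Sg)$. Inverting the $2\times2$ blocks shows that (2.3) is equivalent to (3.3) for such $M$. Since $\operatorname{Im}M_i=g_i$, uniqueness follows from uniqueness for (2.3).

(ii) For $v\in(0,\infty)^{nN}$, the inequality $\log s\le s/v_i+\log v_i-1$ gives
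$$
\mathcal L(q;\Delta)\le\mathcal L_v(q;\Delta):=\sum_i\Big(\frac{|b_i+(\mathbf Rq)_i|^2}{v_i}+\log v_i-1\Big)-\langle q,\mathbf Rq\rangle.\tag{3.4}
$$
Take $v_i=|y_i|^2$ with $y$ from (3.3). Then (3.4) is an equality at $q^*$, and $q^*$ is a critical point of $\mathcal L_v$.

The last component of (3.3) reads $v_ig_i^*=\eta+(\mathbf Sg^*)_i>(\mathbf Sg^*)_i$. So the nonnegative matrix $v^{-1}\mathbf S$ has spectral radius below one. Since $|\widetilde{\mathbf S}_{ij}|\le\mathbf S_{ij}$, we get $\|v^{-1/2}\mathbf Rv^{-1/2}\|<1$. Together with $\mathbf R\ge0$ this gives $\mathbf Rv^{-1}\mathbf R\le\mathbf R$. Hence $\mathcal L_v$ is concave and is maximal at $q^*$, which proves (ii).

(iii) The bound by $\eta$ follows from $g^*>0$. Next, $g_i^*\ge\frac34\langle g^*\rangle_x/v_i$ for $i\in x$. Averaging over $i\in x$ shows that some $j\in x$ has $|y_j|\ge\sqrt3/2$. As $\mathbf Rq^*$ is constant on $x$, the vector in (iii) is within $1/5$ of $y_j$. ∎

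For $\Delta=0$ we have $q^*_i=(0,m)$, $v_i=m^{-2}$, and $\Phi_\eta(0)=nN(\log m^{-2}-m^2)$. The *two-point Dyson equation* of our model is
$$
w=m^2\big(\Delta+\widetilde{\mathbf S}w\big),\qquad\text{that is,}\qquad w=\mathcal B_\eta^{-1}\Delta,\quad\mathcal B_\eta:=m^{-2}-\widetilde{\mathbf S}.\tag{3.5}
$$
It is the counterpart of the equation in [19, Section 3.4]. We show in Section 4.2 that it describes the diagonal of $(H-\mathrm i\eta)^{-1}\Delta(\overline H+\mathrm i\eta)^{-1}$.

**Lemma 3.2.** *For every $\Delta$, we have $\Phi_\eta(\Delta)-\Phi_\eta(0)\le\langle\Delta,\mathcal B_\eta^{-1}\Delta\rangle$.*

*Proof.* Use (3.4) with $v\equiv m^{-2}$. Then
$$
\mathcal L_v((f,g);\Delta)=\mathcal L_v((0,g);0)+m^2\|\Delta+\widetilde{\mathbf S}f\|^2-\langle f,\widetilde{\mathbf S}f\rangle.
$$
The first term is at most $\Phi_\eta(0)$, by the proof of Lemma 3.1(ii) for $\Delta=0$. The rest is concave in $f$ and stationary at the solution $f=w$ of (3.5), where it equals $\langle\Delta,w\rangle$. ∎

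**Lemma 3.3.** *Let $\Delta$ be admissible and put $\delta=\min(4,\eta^{-2})\|\Delta-\langle\Delta\rangle\|^2$. Then, with $q^*=q^*(\Delta)$,*
$$
|\Phi_\eta(\Delta)-\Phi_\eta(\langle\Delta\rangle)|\le\delta,\qquad\mathcal L(q^*;\langle\Delta\rangle)\ge\Phi_\eta(\langle\Delta\rangle)-2\delta.
$$

*Proof.* Let $q$ be $q^*(\Delta)$ or $q^*(\langle\Delta\rangle)$, and expand $\mathcal L(q;\Delta)$ around $\langle\Delta\rangle$. The first order terms sum to zero on each site. The Hessian of $\log|y|^2$ has norm $2|y|^{-2}$, so Lemma 3.1(iii) gives $|\mathcal L(q;\Delta)-\mathcal L(q;\langle\Delta\rangle)|\le\delta$. Both claims follow from Lemma 3.1(ii). ∎

### 3.3 Computing $\mathcal F$ uniformly in the gap function

Define the deterministic functional
$$
\mathcal F_*(\Delta)=\sum_i\frac{|\Delta_i|^2}{U_i}-2T\sum_\eta\big(\Phi_\eta(\Delta)-\Phi_\eta(0)\big).
$$

**Proposition 3.4.** *Assume $h\to0$ and $Nh^{10}\to\infty$, and fix a finite set $\mathbb W_0\subset\mathbb W$. With probability tending to one, for all admissible $\Delta$ and all $\omega\in\mathbb W_0$,*
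$$
|\mathcal F(\Delta)-\mathcal F_*(\Delta)|\le CnN\Big(\sqrt{\tfrac{\log N}N}+\frac1{NT^3}\Big)=o(nNh^4),\tag{3.6}
$$
$$
\|q_{h,\omega}-\langle q^*\rangle\|_{L^2}\le C\Big(T^{-2}\sqrt{\tfrac{\log N}N}+\frac1{NT^5}\Big)=o(1).\tag{3.7}
$$

*Proof.* First fix $\Delta$. We have $\partial_\eta\log|\det(\mathcal H_\Delta-\mathrm i\eta)|=\operatorname{Im}\operatorname{Tr}\mathcal G$. Since $q^*$ is a critical point of $\mathcal L$, we also have $\partial_\eta\Phi_\eta=2\sum_ig_i^*=\operatorname{Im}\operatorname{Tr}M$. As $\eta\to\infty$, both $\Phi_\eta$ and $\mathbb E\log|\det(\mathcal H_\Delta-\mathrm i\eta)|$ equal $2nN\log\eta+o(1)$. Integrating (2.4) from infinity shows that they differ by at most $Cn\eta^{-4}$. By (3.1),
$$
|\mathbb E\mathcal F(\Delta)-\mathcal F_*(\Delta)|\le CnT^{-3}.
$$

The derivative of $T\log\cosh(E/2T)$ is bounded by $1/2$. So $\mathcal F(\Delta)$ is a $C\sqrt n$-Lipschitz function of $\xi$. By Gaussian concentration,
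$$
\mathbb P\big(|\mathcal F(\Delta)-\mathbb E\mathcal F(\Delta)|>C_1n\sqrt{N\log N}\big)\le2\exp(-cC_1^2nN\log N).
$$
The admissible set has an $N^{-2}$-net in $\ell^\infty$ with at most $\exp(CnN\log N)$ points. The trace in (2.1), multiplied by $T$, is $CnN$-Lipschitz in $\Delta\in\ell^\infty$. A union bound with large $C_1$ proves (3.6).

For (3.7) let $Y=\|q_{h,\omega}-\mathbb Eq_{h,\omega}\|_{L^2}$. The map $\xi\mapsto\mathcal G$ is $CN^{-1/2}\eta^{-2}$-Lipschitz in the Hilbert–Schmidt norm. Hence each $q_{h,\omega}(x)$ is $CN^{-1}\eta^{-2}$-Lipschitz, and $Y$ is $Cn^{-1/2}N^{-1}\eta^{-2}$-Lipschitz. The Poincaré inequality gives $\mathbb EY\le CN^{-1}\eta^{-2}$. Since $Y$ is $C\eta^{-2}$-Lipschitz in $\Delta\in\ell^\infty$, the same net gives $Y\le C\eta^{-2}\sqrt{\log N/N}$ for all admissible $\Delta$. Finally, (2.4) bounds $\mathbb Eq_{h,\omega}-\langle q^*\rangle$ by $CN^{-1}\eta^{-5}$. ∎

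### 3.4 Continuum limit

In this subsection $u$ is a step function, $\Delta=h^2u$ is admissible and constant on sites, and $B=(u,\omega)$. For a step function $p$ with values in $\mathbb C\times\mathbb R$ put
$$
\mathfrak a_h^0(p)=h^{-2}\langle p,(1-R)p\rangle_{L^2},\qquad\mathfrak a_h(p)=h^{-2}\langle p,(R^{-1}-1)p\rangle_{L^2}.
$$
With $\phi(s)=s-1-\log s\ge0$, define
$$
J_{h,\omega}(p;u)=\mathfrak a_h(p)+\frac m\omega\|mB-\omega p\|_{L^2}^2+h^{-2}\int_\Omega\phi\big(m^2|p+h^2B|^2\big),\qquad e_{h,\omega}(u)=\min_pJ_{h,\omega}(p;u).
$$

**Lemma 3.5.** *If $p=\mathbf Rq$, then*
$$
\frac m\eta\|\Delta\|^2+\Phi_\eta(0)-\mathcal L(q;\Delta)=nNh^2J_{h,\omega}(p;u).\tag{3.8}
$$
*Consequently $e_{h,\omega}(u)$ is attained at $p=\mathbf Rq^*$, which satisfies $|p|\le2$, and*
$$
\frac{\pi}{nNh^4}\mathcal F_*(h^2u)=\mathcal E_h(u):=\int_\Omega V_h|u|^2+2\pi\tau\sum_\omega e_{h,\omega}(u).
$$

*Proof.* We have $\langle q,\mathbf Rq\rangle=nN\langle p,R^{-1}p\rangle_{L^2}$. At each site, expanding the squares and using $m^2+\eta m=1$ gives
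$$
\frac m\eta|\Delta|^2+\log m^{-2}-m^2-\log|b+p|^2+|p|^2=\frac m\eta|mb-\eta p|^2+\phi\big(m^2|p+b|^2\big).
$$
Summing over orbitals proves (3.8). The rest follows from Lemma 3.1, the invertibility of $R$, and the formula for $\chi$ in (3.1). ∎

For $p=(f,g)$, with the sum over unordered pairs of neighbors,
$$
\mathfrak a_h^0(p)=\frac D{2n}\sum_{x\sim y}\Big(r\,\frac{|f_x-e^{-2\mathrm iA_{xy}}f_y|^2}{h^2}+\frac{|g_x-g_y|^2}{h^2}+\frac{\gamma}{dD}\big(|f_x|^2+|f_y|^2\big)\Big).
$$
Also $\mathfrak a_h^0\le\mathfrak a_h\le2\mathfrak a^0_h$. We use two standard properties of these finite difference forms.

**(F1)** If $\|p_h\|_{L^2}$ and $\mathfrak a_h^0(p_h)$ are bounded as $h\to0$, then a subsequence converges in $L^2$ to some $p\in H^1$, and $\mathfrak a(p)\le\liminf\mathfrak a_h^0(p_h)$ along it. This follows from the Kolmogorov–Riesz criterion and weak convergence of the difference quotients.

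**(F2)** If $p$ is smooth on $\overline\Omega$ and $p_h=p|_\Lambda$, then $\mathfrak a_h(p_h)\to\mathfrak a(p)$. Indeed, $\mathfrak a_h^0(p_h)$ is a Riemann sum up to $o(1)$, and $\mathfrak a_h(p_h)-\mathfrak a_h^0(p_h)\le2h^{-2}\|(1-R)p_h\|_{L^2}^2=O(h)$.

**Lemma 3.6.** *Let $u_h$ be step functions, bounded in $L^2$ as $h\to0$. Suppose there are step functions $w_{h,\omega}$ with*
$$
\sum_\omega\Big(\mathfrak a_h^0(w_{h,\omega},0)+\frac{m^3}\omega\Big\|u_h-\frac\omega mw_{h,\omega}\Big\|_{L^2}^2\Big)\le C.
$$
*Then $(u_h)$ is precompact in $L^2$.*

*Proof.* Fix a large $K$. For small $h$ we have $m\ge1/2$ for all $\omega\le K$. Since $\sum_{\omega\le K}\omega^{-1}\ge c\log K$, some $\omega=\omega_h\le K$ satisfies $\|u_h-\frac\omega mw_{h,\omega}\|_{L^2}^2\le C/\log K$. The functions $\frac\omega mw_{h,\omega}$ are bounded in $L^2$ and have energy at most $CK^2$, so they are precompact by (F1). As $K$ is arbitrary, $(u_h)$ is totally bounded. ∎

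**Proposition 3.7.** *The following hold as $h\to0$.*

*(i) $\mathcal E_h(u)\ge\|u\|_{L^2}^2-C$, and sequences with $\mathcal E_h(u_h)\le C$ are precompact in $L^2$.*

*(ii) Let $u_h\to u$ in $L^2$, $|p_h|\le2$ and $J_{h,\omega}(p_h;u_h)\le C$. Along a subsequence $p_h\to q$ in $L^2$, where $q\in H^1$, $|q|=1$, and*
$$
\mathfrak a(q)+\frac1\omega\|B-\omega q\|_{L^2}^2\le\liminf J_{h,\omega}(p_h;u_h).
$$
*In particular, $e_\omega(u)\le\liminf e_{h,\omega}(u_h)$ and $\mathcal E(u)\le\liminf\mathcal E_h(u_h)$.*

*(iii) If $u\in C^\infty(\overline\Omega)$ and $u_h=u|_\Lambda$, then $\limsup\mathcal E_h(u_h)\le\mathcal E(u)$.*

*Proof.* (i) For $\omega\le K$ and small $h$, the second term of $J_{h,\omega}$ and the bound $|p|\le2$ give
$$
e_{h,\omega}(u)\ge\frac1{16\omega}\|u\|_{L^2}^2-4\omega.
$$
Choose $K$ such that $2\pi\tau\sum_{\omega\le K}(16\omega)^{-1}\ge1+\sup_h\|V_h\|_\infty$. The remaining terms are nonnegative, which proves the first claim.

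If $\mathcal E_h(u_h)\le C$, then $\|u_h\|_{L^2}$ and $\sum_\omega e_{h,\omega}(u_h)$ are bounded. Lemma 3.6 applies, with $w_{h,\omega}$ the complex component of the minimizing $p$.

(ii) Apply (F1), and note that $m\to1$ and $h^2(u_h,\omega)\to0$ in $L^2$. The last term of $J_{h,\omega}$ and Fatou's lemma give $\int\phi(|q|^2)=0$, so $|q|=1$. The statement about $\mathcal E$ follows from Fatou's lemma for the sum over $\omega$.

(iii) First fix $\omega$. In (2.2) we may assume $g\ge0$, by replacing $g$ with $|g|$. Such a field is an $H^1$-limit of smooth unit fields. To see this, replace $q$ by the normalization of $q+(0,t)$, whose last component is at least $t/(1+t)$. Then extend by reflection, mollify, and normalize again.

For a smooth unit field $q$ and $p=q|_\Lambda$, the argument of $\phi$ is $1+O(h^2)$. So the last term of $J_{h,\omega}$ is $O(h^2)$, and (F2) yields $\limsup e_{h,\omega}(u_h)\le e_\omega(u)$.

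It remains to show $e_{h,\omega}(u_h)\le C_u\omega^{-2}$ uniformly in $h$ and $\omega$. Take
$$
p=\frac B{m|B|}-h^2B=\Big(\frac{mu}\omega,\ m\Big)-\frac1m\Big(\frac B\omega-\frac B{|B|}\Big)
$$
on $\Lambda$. The last term of $J_{h,\omega}$ vanishes. Using $m^{-1}\le1+h^2\omega$, the second term is
$$
\frac1{m\omega}\big\||B|-\omega\big\|_{L^2}^2\le\frac{C_u}{m\omega^3}\le\frac{C_u}{\omega^2}.
$$
The function $B/\omega-B/|B|$ has $C^1$-norm at most $C_u\omega^{-2}$. So $p-(0,m)$ has $C^1$-norm at most $C_u\omega^{-1}$. Since $R$ fixes $(0,m)$, we get $\mathfrak a_h(p)\le C_u\omega^{-2}$. Dominated convergence completes the proof. ∎

The next lemma is proved in Appendix A.

**Lemma 3.8.** *For $u\in H^1\cap L^\infty$,*
$$
e_\omega(u)\le C\big(\omega^{-2}\|u\|_{H^1}^2+\omega^{-3}\|u\|_{L^4}^4\big).\tag{3.9}
$$
*Moreover, the infimum of $\mathcal E$ over $C^\infty(\overline\Omega)$ equals its infimum over $L^2$.*

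### 3.5 Proof of Theorem 2.1

Take any sequence of realizations in the events of Proposition 3.4 and any minimizers $\Delta$. Put $u_h=h^{-2}\langle\Delta\rangle$ and $\delta_h=(nNh^4)^{-1}\|\Delta-\langle\Delta\rangle\|^2$. Summing Lemma 3.3 over $\eta$ gives
$$
\mathcal F_*(\Delta)\ge\mathcal F_*(\langle\Delta\rangle)+\big(\min_xU_x^{-1}-C\big)\|\Delta-\langle\Delta\rangle\|^2.
$$
Since $U_x^{-1}\to\infty$ uniformly, (3.6) and Lemma 3.5 imply
$$
\frac\pi{nNh^4}\min\mathcal F\ge\mathcal E_h(u_h)+\delta_h-o(1).
$$
Conversely, (3.6), Proposition 3.7(iii) and Lemma 3.8 give
$$
\limsup\frac\pi{nNh^4}\min\mathcal F\le\inf\mathcal E.\tag{3.10}
$$
The trial functions used in (3.10) are admissible and constant on sites.

By Proposition 3.7(i) and (ii), every subsequence has a further subsequence along which $u_h\to u$ in $L^2$ and $\mathcal E(u)\le\liminf\mathcal E_h(u_h)$. Hence $u$ minimizes $\mathcal E$, $\mathcal E_h(u_h)\to\mathcal E(u)$, and $\delta_h\to0$. This proves parts 1 and 2.

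The sum $\sum_\omega e_{h,\omega}(u_h)$ converges to $\sum_\omega e_\omega(u)$, and each term satisfies the lower bound of Proposition 3.7(ii). Therefore $e_{h,\omega}(u_h)\to e_\omega(u)$ for every $\omega$. Let $p_h=\mathbf Rq^*(\Delta)$. By Lemma 3.3 and (3.8),
$$
J_{h,\omega}(p_h;u_h)\le e_{h,\omega}(u_h)+8h^2\delta_h.
$$
So along a further subsequence $p_h$ converges in $L^2$ to a field that attains $e_\omega(u)$. Finally, $\langle q^*\rangle=R^{-1}p_h$ and $\|R^{-1}p_h-p_h\|_{L^2}^2\le h^2\mathfrak a_h(p_h)\to0$. Part 3 now follows from (3.7). ∎

## 4 Critical temperature

In this section we choose $C_d$ so large that $n,T^{-1}\le N^\varepsilon$, where $\varepsilon>0$ is a small absolute constant. The constants $C$ in exponents are absolute. We put $K=N^{1/100}$.

### 4.1 The quadratic form

By Lemma 3.2, for all $\Delta$,
$$
\mathcal F_*(\Delta)\ge\mathcal Q(\Delta):=\sum_i\frac{|\Delta_i|^2}{U_i}-2T\sum_\eta\langle\Delta,\mathcal B_\eta^{-1}\Delta\rangle.\tag{4.1}
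$$

**Lemma 4.1.** *If $\kappa(\tau)>0$, there is $c>0$ such that $\mathcal Q(\Delta)\ge c\|\Delta\|^2$ for all $\Delta$ and all small $h$.*

*Proof.* The vectors that are constant on sites and the vectors with zero site averages are orthogonal for $\mathcal Q$. On the second subspace $\mathcal B_\eta^{-1}=m^2$. Since $T\sum_\eta m^2\le C$ and $U_x^{-1}\to\infty$, the claim holds there.

On the first subspace $\mathcal B_\eta=\eta/m+1-\widetilde S$. For $a>0$ and a self-adjoint operator $\ell\ge0$,
$$
\Big\langle u,\Big(\frac1a-\frac1{a+\ell}\Big)u\Big\rangle=\min_w\Big\{\langle w,\ell w\rangle+\frac1a\|u-aw\|^2\Big\}.\tag{4.2}
$$
With $a=\omega/m$ and $\ell=h^{-2}(1-\widetilde S)$ this gives
$$
\frac\pi{nNh^4}\mathcal Q(h^2u)=\int V_h|u|^2+2\pi\tau\sum_\omega\min_w\Big\{\mathfrak a_h^0(w,0)+\frac m\omega\Big\|u-\frac\omega mw\Big\|_{L^2}^2\Big\}.
$$
Suppose that along a sequence $h\to0$ the right side is at most $\kappa(\tau)/2$ for some $u_h$ with $\|u_h\|_{L^2}=1$. By Lemma 3.6 a subsequence converges to some $u$ of norm one. Now (F1), Fatou's lemma, and (4.2) with $a=\omega$, $\ell=\mathsf L/2$ give $\langle u,\mathsf Ku\rangle\le\kappa(\tau)/2$. This contradicts the definition of $\kappa(\tau)$. ∎

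### 4.2 Self-consistent equation for the pair susceptibility

Let $G=(H-\mathrm i\eta)^{-1}$, so that $\mathcal G^0:=(\mathcal H_0-\mathrm i\eta)^{-1}=\operatorname{diag}(G,-\overline G)$. The entries of $G$ are $CN^{-1/2}\eta^{-2}$-Lipschitz in $\xi$. By (2.4) for $\Delta=0$, the Poincaré inequality and Gaussian concentration,
$$
\mathbb E|G_{ij}-\mathrm im\delta_{ij}|^2\le N^{-1+C\varepsilon},\qquad\max_{\eta\le K}\max_{i,j}|G_{ij}-\mathrm im\delta_{ij}|\le N^{-1/2+C\varepsilon}.\tag{4.3}
$$
The second bound holds with probability tending to one.

The *pair susceptibility* is the Hermitian matrix $\mathsf P_{ij}=G_{ij}\overline{G_{ji}}$. It satisfies
$$
(\mathsf P\Delta)_i=(G\Delta\overline G)_{ii},\qquad\langle\Delta,\mathsf P\Delta\rangle=\operatorname{Tr}\overline G\,\overline\Delta G\Delta,\qquad\|\mathsf P\|\le\eta^{-2}.
$$

**Proposition 4.2.** *With probability tending to one, $\|\mathsf P-\mathcal B_\eta^{-1}\|\le N^{-1/10}$ for all Matsubara frequencies $\eta\le K$.*

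*Proof.* **Step 1: expectation.** Let $\Delta$ be deterministic with $\|\Delta\|_\infty\le1$. Put $Y=G\Delta\overline G$ and $w_i=\mathbb EY_{ii}$. Then $(H-\mathrm i\eta)Y=\Delta\overline G$. With $H'$ an independent copy of $H$, Gaussian integration by parts gives
$$
\mathbb E[HY]=-\mathbb E\big[H'GH'Y+H'Y\overline{H'}\,\overline G\big].
$$
For a deterministic matrix $Z$,
$$
\mathbb E(H'ZH')_{il}=\delta_{il}\sum_k\mathbf S_{ik}Z_{kk}+1_{i\ne l}\,\widetilde{\mathbf S}_{il}Z_{li}.
$$
The same formula holds for $\mathbb E(H'Z\overline{H'})_{il}$ with $\mathbf S$ and $\widetilde{\mathbf S}$ exchanged. By Cauchy–Schwarz, the terms with $i\ne l$ contribute $O(N^{-1}\eta^{-3})$ to $\mathbb E(HY)_{ii}$. Hence
$$
-\mathbb E\Big[\Big(\mathrm i\eta+\sum_k\mathbf S_{ik}G_{kk}\Big)Y_{ii}+\overline{G_{ii}}\sum_k\widetilde{\mathbf S}_{ik}Y_{kk}\Big]=\Delta_i\,\mathbb E\overline{G_{ii}}+O(N^{-1}\eta^{-3}).
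$$
We replace the diagonal entries of $G$ by $\mathrm im$, using (4.3) and $\|Y\|\le\eta^{-2}$. Since $\eta+m=1/m$, this yields the two-point Dyson equation with an error,
$$
w_i=m^2\big(\Delta+\widetilde{\mathbf S}w\big)_i+O(N^{-1/2+C\varepsilon}).
$$
The inverse of $1-m^2\widetilde{\mathbf S}$ has norm at most $(1-m^2)^{-1}\le C(1+\eta^{-1})$ on $\ell^\infty$. Thus $\mathbb E\mathsf P-\mathcal B_\eta^{-1}$ has norm at most $N^{-1/2+C\varepsilon}$ on $\ell^\infty$. It is Hermitian, so the same bound holds on $\ell^2$.

**Step 2: fluctuations.** Let $Z=\mathsf P-\mathbb E\mathsf P$. By (4.3), its diagonal entries are $O(N^{-1/2+C\varepsilon})$ and its other entries are $O(N^{-1+C\varepsilon})$. We use the familiar splitting of a unit vector into a sparse and a flat part, $\Delta=\Delta'+\Delta''$, where $\Delta'$ contains the entries of modulus above $N^{-1/4}$. Then
$$
|\langle\Delta,Z\Delta\rangle|\le2\|Z\Delta'\|+|\langle\Delta'',Z\Delta''\rangle|.
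$$
The vector $\Delta'$ has at most $N^{1/2}$ nonzero entries. Bounding the off-diagonal part of the corresponding columns of $Z$ in Hilbert–Schmidt norm gives $\|Z\Delta'\|\le N^{-1/4+C\varepsilon}$.

For fixed $\Delta''$, the trace formula shows that $\langle\Delta'',\mathsf P\Delta''\rangle$ is Lipschitz in $\xi$ with constant
$$
CN^{-1/2}\eta^{-3}\|\Delta''\|_\infty\|\Delta''\|\le N^{-3/4+C\varepsilon}.
$$
So it deviates from its mean by more than $N^{-1/8}$ with probability at most $2\exp(-N^{5/4-C\varepsilon})$. The set of possible $\Delta''$ has an $N^{-1}$-net in $\ell^2$ with at most $\exp(CnN\log N)$ points, and there are at most $K/T$ frequencies. A union bound gives $\|Z\|\le CN^{-1/8}$ for all of them. ∎

### 4.3 Proof of Theorem 2.2

**Part 1.** The space $H^1$ is a form core for $\mathsf K$, and smooth functions are dense in $H^1$. So there is a smooth $u$ with $\langle u,\mathsf Ku\rangle<0$. For smooth $w$, the trial field $q=(tw,1)/\sqrt{1+t^2|w|^2}$ gives
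$$
\limsup_{t\to0}t^{-2}e_\omega(tu)\le\mathfrak a(w,0)+\frac1\omega\|u-\omega w\|_{L^2}^2.
$$
Minimize over $w$ using (4.2), and sum over $\omega$ using (3.9) for domination. This gives $\limsup_{t\to0}t^{-2}\mathcal E(tu)\le\langle u,\mathsf Ku\rangle<0$, so $\min\mathcal E<0$. Since $\mathcal E(u)\ge-\|V\|_\infty\|u\|_{L^2}^2$, the minimizers of $\mathcal E$ are bounded away from zero. The claim follows from Theorem 2.1.

**Part 2.** We work on the events of (3.6), (4.3) and Proposition 4.2. Let $\Delta$ be a minimizer, so that $\mathcal F(\Delta)\le0$. By (3.6), (4.1) and Lemma 4.1,
$$
\|\Delta\|^2\le N^{1/2+C\varepsilon}.\tag{4.4}
$$

Next we bound $\|\Delta\|_\infty$. Let $\widehat\Delta_j=\begin{pmatrix}0&\Delta_j\\ \overline{\Delta_j}&0\end{pmatrix}$. The resolvent identity reads
$$
(1+\mathcal G^0_{ii}\widehat\Delta_i)\,\mathcal G_{ii}=\mathcal G^0_{ii}-\sum_{j\ne i}\mathcal G^0_{ij}\widehat\Delta_j\mathcal G_{ji}.
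$$
For $\eta\le K$, the sum is at most $N^{-1/2+C\varepsilon}\|\Delta\|\eta^{-1}\le N^{-1/4+C\varepsilon}$, by (4.3), (4.4) and Cauchy–Schwarz. Also $\mathcal G^0_{ii}=\mathrm im+O(N^{-1/2+C\varepsilon})$ and $\|(1+\mathrm im\widehat\Delta_i)^{-1}\|\le1$. Hence
$$
\mathcal G^{12}_{ii}=\frac{m^2\Delta_i}{1+m^2|\Delta_i|^2}+O(N^{-1/4+C\varepsilon}).
$$
For $\eta>K$ we use $|\mathcal G^{12}_{ii}|\le\|\mathcal G-\mathcal G^0\|\le\eta^{-2}\|\Delta\|_\infty$. The gap equation (3.2) now gives
$$
\|\Delta\|_\infty\le C\max_xU_x\,\big(\|\Delta\|_\infty+N^{-1/5}\big).
$$
Since $\max_xU_x\to0$, we conclude that $\|\Delta\|_\infty\le N^{-1/5}$.

By the Schur complement formula, the ratio of determinants in (3.1) is $\det(1+Y)$ with $Y=\overline G\,\overline\Delta G\Delta$. The inequality $\log s\le s-1$, applied to $(1+Y)^*(1+Y)$, gives
$$
\log|\det(1+Y)|\le\operatorname{Re}\operatorname{Tr}Y+\tfrac12\|Y\|_{\rm HS}^2\le\langle\Delta,\mathsf P\Delta\rangle+\eta^{-4}\|\Delta\|_\infty^2\|\Delta\|^2.
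$$
We use Proposition 4.2 for $\eta\le K$, and $\|\mathsf P\|\le\eta^{-2}$ together with $\mathcal B_\eta^{-1}\ge0$ for $\eta>K$. This yields
$$
0\ge\mathcal F(\Delta)\ge\mathcal Q(\Delta)-C\big(KN^{-1/10}+K^{-1}+T^{-3}N^{-2/5}\big)\|\Delta\|^2.
$$
The bracket tends to zero, so Lemma 4.1 forces $\Delta=0$. ∎

## Appendix A. Proof of Lemma 3.8

Take $q=B/|B|$ in (2.2). The map $z\mapsto(z,\omega)/|(z,\omega)|$ is $\omega^{-1}$-Lipschitz, and $0\le|B|-\omega\le|u|^2/(2\omega)$. This gives (3.9). The triangle inequality in (2.2) gives
$$
\big|\sqrt{e_\omega(u)}-\sqrt{e_\omega(u')}\big|\le\omega^{-1/2}\|u-u'\|_{L^2}.\tag{A.1}
$$
Any $u\in H^1\cap L^\infty$ is an $H^1$-limit of uniformly bounded smooth functions $u_k$. By (A.1), (3.9) and dominated convergence, $\mathcal E(u_k)\to\mathcal E(u)$. So it suffices to approximate a given $u\in L^2$ with $\mathcal E(u)<\infty$ by functions in $H^1\cap L^\infty$.

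Write $e_\nu=e_\nu(u)$. The series $\sum_{\nu\in\mathbb W}e_\nu$ converges, while $\sum(\nu\log\nu)^{-1}$ diverges. Hence $e_\nu\,\nu\log\nu\to0$ along some sequence $\nu\to\infty$ in $\mathbb W$. Let $(f,g)$ attain $e_\nu$, and put $u_\nu=\nu f\in H^1\cap L^\infty$. From (2.2) and $|f|^2\le2(1-g)$ we get
$$
\|u-u_\nu\|_{L^2}^2\le\nu e_\nu,\qquad\|u_\nu\|_{H^1}^2\le C_u(\nu^2e_\nu+1),\qquad\|u_\nu\|_{L^4}^4\le4\nu^3e_\nu.
$$
By (A.1) and (3.9), respectively,
$$
\Big(\sum_{\omega\le\nu}e_\omega(u_\nu)\Big)^{1/2}\le\Big(\sum_\omega e_\omega(u)\Big)^{1/2}+C(e_\nu\,\nu\log\nu)^{1/2},\qquad\sum_{\omega>\nu}e_\omega(u_\nu)\le C_u(\nu e_\nu+\nu^{-1}).
$$
Thus $\limsup\mathcal E(u_\nu)\le\mathcal E(u)$. ∎

## Appendix B. Proof of Theorem 2.3

We use Bogolubov's method of approximating Hamiltonians [6], keeping track of $n$ and $T$. For $\Delta$ constant on sites let
$$
\mathbb H_\Delta=\mathbb H_0+\sum_x\Big(\Delta_xP_x^*+\overline{\Delta_x}P_x+\frac{N|\Delta_x|^2}{U_x}\Big)=\mathbb H+\sum_x\frac{U_x}N\Big(P_x+\frac{N\Delta_x}{U_x}\Big)^*\Big(P_x+\frac{N\Delta_x}{U_x}\Big).
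$$
In the variables $(c_\uparrow,c_\downarrow^*)$, the operator $\mathbb H_\Delta$ is the second quantization of $\mathcal H_\Delta$ plus a constant. It follows that $F(\mathbb H_\Delta)-F(\mathbb H_0)=\mathcal F(\Delta)$.

Let $F_{\min}$ be the minimum of $F(\mathbb H_\Delta)$ over admissible $\Delta$ that are constant on sites. By Theorem 2.1 and the remark after (3.10),
$$
\frac\pi{nNh^4}\big(F_{\min}-F(\mathbb H_0)\big)\to\min\mathcal E
$$
in probability. Since $\mathbb H\le\mathbb H_\Delta$, we have $F(\mathbb H)\le F_{\min}$.

For the converse, let $X_1,\dots,X_{2n}$ be the real and imaginary parts of the operators $P_x$, so that $\|X_a\|\le N$. For $s\in[-t,t]^{2n}$ with $t=N^{-1/2}$, let $\varrho$ be the Gibbs state of $\mathbb H^s=\mathbb H+\sum_as_aX_a$. The choice $\Delta_x=-U_x\varrho(P_x)/N$ is admissible. Use $\varrho$ as a trial state for $\mathbb H_\Delta$. Since $\|[P_x^*,P_x]\|\le N$ and $U_x\le1$, the Gibbs variational principle gives
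$$
F_{\min}\le F(\mathbb H)+4nNt+n+\frac1N\sum_a\operatorname{Var}_\varrho(X_a).\tag{B.1}
$$

In an eigenbasis of $\mathbb H^s$, the inequality $z\coth z\le1+z^2/3$ yields the standard bound (compare [9])
$$
\operatorname{Var}_\varrho(X_a)\le-T\,\partial_{s_a}^2F(\mathbb H^s)+\frac1{12T}\,\varrho\big([X_a,[\mathbb H^s,X_a]]\big).
$$
Because $|\partial_{s_a}F|\le N$, the first term has average at most $TN/t$ over $s$.

The double commutator has norm at most $CN(1+\|H\|)$. Indeed, the contribution of $\mathbb H_0$ is the second quantization of a matrix of rank $O(N)$ and norm $O(\|H\|)$. Among the interaction and source terms, only those at the site $x$ of $X_a$ contribute. The operators $P_x$, $P_x^*$, $[P_x^*,P_x]$ span a copy of $\mathfrak{sl}_2$ and have norm at most $N$, so these terms contribute $O(N)$.

Averaging (B.1) over $s$ gives
$$
0\le F_{\min}-F(\mathbb H)\le Cn\Big(N^{1/2}+\frac{1+\|H\|}T\Big).
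$$
Each of the $O(n)$ nonzero $N\times N$ blocks of $H$ has bounded norm outside an event of probability $e^{-cN}$. So $\|H\|\le C$ with probability tending to one. The right side is then $o(nNh^4)$, because $Nh^{10}\to\infty$. ∎
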